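\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\advance\textwidth 24mm  \advance\oddsidemargin -12mm
\advance\textheight 25mm \advance\topmargin -15mm

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\ora}{\overrightarrow}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Discrete Koenigs nets and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Bobenko and Suris characterized the nets of
planar quadrilaterals that admit a dual net: in any dimension by the
closedness of a multiplicative one-form on the diagonals, and in
dimension two by the coplanarity of the four intersection points of
diagonals around each vertex. We give a short proof of both statements.
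It rests on one observation: at a vertex, the ratios of the edges to the
dual edges are proportional to the heights of the neighbors above the
plane of those four points. The factorization of cross-ratios for
circular Koenigs nets follows in a few lines. An example shows that the
general position assumption in the coplanarity criterion has to be
imposed on the four neighbors of a vertex.}

\section{Introduction}\label{Sect: intro}

The subject of this paper is the basic theorem on {\em discrete Koenigs
nets}. These are the nets of planar quadrilaterals (Q-nets) that can be
redrawn with parallel edges in such a way that the two diagonals of
every face exchange their directions. The redrawn net is called
{\em dual}.

Such nets go back to Sauer's work on infinitesimal bendings \cite{S}.
They reappeared in connection with the discrete Moutard equation in
\cite{D, BS1}. Bobenko and Suris \cite{BS2} made duality the starting
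point of the theory. Their main result is that a two-dimensional Q-net
in general position has a dual exactly when the intersection points of
its diagonals form a Q-net again \cite[Theorem 14]{BS2}, see also
\cite[Theorem 2.26]{BS3}. They derive it from a criterion valid on every
lattice $\bbZ^m$: the ratios $q$ in which the diagonals divide each
other must form a closed multiplicative one-form
\cite[Theorem 12]{BS2}.

The proof in \cite{BS2} proceeds face by face. One shows that each
quadrilateral has a dual, unique up to scale, and transports the scale
along closed chains of faces. The obstructions are matched with
generating cycles of the two graphs of diagonals, separately for $m=2$,
$m=3$ and $m\ge4$. A generalized Menelaus theorem then turns the
condition for $m=2$ into coplanarity. Later work has added further
descriptions of Koenigs nets, by mixed areas \cite{BPW}, inscribed
conics \cite{BF}, closed bivector-valued one-forms \cite{BCHPR}, and
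lifts to a space of maximal dimension \cite{AF}. The last two are the
closest to our argument and are discussed after the corresponding
proofs.

We proceed vertex by vertex instead, and attach to each vertex a
{\em height function} on its neighbors. The main points are as follows.
\begin{itemize}
\item A Q-net has a dual if and only if each vertex, taken on its own,
 has a height function, and this is equivalent to the closedness of $q$
 (Theorem \ref{Thm: alg}). The proof is the same for all $m$. It needs
 no uniqueness lemma, no chains of faces and no description of the
 cycles in the graphs of diagonals. The only cycles to be checked are
 the unit squares of $\bbZ^m$.
\item For $m=2$, a height function is the same thing as an equation of
 a plane through the four intersection points of diagonals. This gives
 both directions of the coplanarity criterion at once (Theorem
 \ref{Thm: geom}).
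\item For a circular net, squared edge lengths divided by heights are
 the labels that factorize the cross-ratios (Theorem \ref{Thm: iso}).
 This replaces the route of \cite{BS2} through the light cone and the
 theorems of Menelaus and Pappus.
\end{itemize}
No result of the cited papers is assumed. One hypothesis differs from
the wording of \cite{BS2}. To deduce the Koenigs property from
coplanarity, we require that the four neighbors of a vertex are not
coplanar. This is what the proof in \cite{BS2} uses, and with the weaker
condition stated there the implication is false
(Sect.~\ref{Subsect: example}).

\section{Discrete Koenigs nets}\label{Sect: Koenigs}

\subsection{Definitions and duality}

All quadrilaterals $(A,B,C,D)$ are planar and non-degenerate: no three
vertices are collinear, and the lines $(AC)$ and $(BD)$ meet in a point,
always denoted by $M$. Convexity is not required. A {\em Q-net} is a map
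$f:\bbZ^m\to\bbR^N$, $m\ge2$, that sends every unit square to such a
quadrilateral, called a {\em face}. A face may be listed from any of its
vertices and in either direction. We use the same letter for a lattice
point and for its image. Functions of vertices and edges are understood
to live on the lattice, so $f$ need not be injective.

\begin{dfn}[Discrete Koenigs net, \cite{S, BS2}]\label{Def: Koenigs}
Q-nets $f$ and $f^*$ are {\em dual} if their corresponding edges are
parallel and every face $(A,B,C,D)$ satisfies
\[
(B^*D^*)\parallel(AC),\qquad (A^*C^*)\parallel(BD).
\]
A Q-net that has a dual is a {\em discrete Koenigs net}.
\end{dfn}

A {\em one-form} on a graph assigns elements of an abelian group to the
directed edges, with inverse elements for opposite directions. It is
{\em closed} if its product (in additive notation, its sum) along every
closed path is trivial. Equivalently, it consists of the quotients
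(differences) of a function on the vertices. {\em On $\bbZ^m$ it
suffices to check the unit squares.} Indeed, the condition on squares
allows us to interchange consecutive steps of a closed path, and after
reordering all steps cancel in pairs.

Color $u\in\bbZ^m$ black or white according to the parity of
$u_1+\ldots+u_m$. The diagonals of the unit squares form a graph on the
black vertices and a graph on the white ones. On both graphs a Q-net
defines a one-form $q$ with values in $\bbR^*=\bbR\setminus\{0\}$: for a
face $(A,B,C,D)$,
\begin{equation}\label{eq: q}
D-M=q(\ora{BD})\,(B-M).
\end{equation}
Here $q=q(\ora{BD})\neq1$, since $B\neq D$. Any affine function $g$
satisfies $g(D)-q\,g(B)=(1-q)\,g(M)$, so that
\begin{equation}\label{eq: basic}
g(M)=0\quad\Longleftrightarrow\quad g(D)=q(\ora{BD})\,g(B).
\end{equation}

\subsection{Algebraic characterization}\label{Subsect: alg}

\begin{dfn}[Height function]\label{Def: height}
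A {\em height function} at a vertex $A$ of a Q-net is a function $h_A$
on the $2m$ neighbors of $A$, with values in $\bbR^*$, such that
\begin{equation}\label{eq: height}
q(\ora{BD})=\frac{h_A(D)}{h_A(B)}
\qquad\mbox{for every face $(A,B,C,D)$ at $A$.}
\end{equation}
\end{dfn}
No relation between the height functions at different vertices is
imposed.

\begin{thm}[Dual nets, heights and the form $q$]\label{Thm: alg}
For a Q-net $f:\bbZ^m\to\bbR^N$ the following conditions are equivalent:
\begin{itemize}
\item[{\rm(a)}] $f$ is a discrete Koenigs net;
\item[{\rm(b)}] there is a height function at every vertex;
\item[{\rm(c)}] $q$ is closed on the black graph and on the white graph.
\end{itemize}
\end{thm}
{\bf Proof.} (a)$\Rightarrow$(b). Fix $A$ and translate the dual net so
that $A^*=A$. For each neighbor $B$ define $h_A(B)$ by
$B-A=h_A(B)\,(B^*-A)$. In the plane of a face $(A,B,C,D)$, let $g$ be
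the signed distance from the line $(AC)$. Then $g(B^*)=g(D^*)$, because
$(B^*D^*)\parallel(AC)$. Since $g$ vanishes at $M$ and at $A$,
\[
q(\ora{BD})=\frac{g(D)}{g(B)}
=\frac{h_A(D)\,g(D^*)}{h_A(B)\,g(B^*)}=\frac{h_A(D)}{h_A(B)}\,.
\]

(b)$\Rightarrow$(c). Every edge of $\bbZ^m$ has one black end $A$ and
one white end $B$, so $\theta(\ora{AB})=h_A(B)$ defines a multiplicative
one-form on $\bbZ^m$. In a face $(A,B,C,D)$ with $A$ and $C$ black, the
products of $\theta$ along $B\to A\to D$ and along $B\to C\to D$ are
both equal to $q(\ora{BD})$, by (\ref{eq: height}). Hence $\theta$ is
closed. Replacing each white diagonal by one of these two paths turns
the product of $q$ along a closed white path into the product of
$\theta$ along a closed lattice path, which is $1$. The same argument
applies with the colors exchanged.
\smallskip

(c)$\Rightarrow$(a). Choose $\nu:\bbZ^m\to\bbR^*$ with
$q(\ora{XY})=\nu_Y/\nu_X$ on all diagonals, and define an
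$\bbR^N$-valued one-form on $\bbZ^m$ by
\begin{equation}\label{eq: omega}
\omega(\ora{AB})=\frac{B-A}{\nu_A\nu_B}\,.
\end{equation}
Consider one face, and put the origin at $M$. By (\ref{eq: q}),
\[
(A,B,C,D)=(\nu_Ax,\ \nu_By,\ \nu_Cx,\ \nu_Dy)
\]
with linearly independent vectors $x,y$, and $\nu_A\ne\nu_C$,
$\nu_B\ne\nu_D$. Thus $\omega(\ora{AB})=y/\nu_A-x/\nu_B$, and the same
holds with $C$ in place of $A$ and/or $D$ in place of $B$. So the values
of $\omega$ around the face are the side vectors of the quadrilateral
\begin{equation}\label{eq: dual face}
\Big(-\frac{y}{\nu_A},\ -\frac{x}{\nu_B},\ -\frac{y}{\nu_C},\
-\frac{x}{\nu_D}\Big).
\end{equation}
In particular, they sum to zero. Therefore $\omega$ is closed, and
$\omega(\ora{AB})=B^*-A^*$ for a net $f^*$ whose faces are translates of
the non-degenerate quadrilaterals (\ref{eq: dual face}). Its edges are
parallel to those of $f$, and $(A^*C^*)\parallel y\parallel(BD)$,
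$(B^*D^*)\parallel x\parallel(AC)$. $\Box$
\medskip

{\bf Remark.} The equivalence of (a) and (c) is
\cite[Theorem 12]{BS2}. The function $\nu$, formula (\ref{eq: omega})
and the quadrilateral (\ref{eq: dual face}) are also due to Bobenko and
Suris \cite[Corollary 18, Theorem 19, Lemma 8]{BS2}. They obtain
(\ref{eq: omega}) after the criterion, by a separate computation, whereas
here it is itself the proof of sufficiency. Integration over the lattice
itself, for all $m$ at once, is also the method of Burstall, Cho,
Hertrich-Jeromin, Pember and Rossman \cite[Sects.~2, 3]{BCHPR}. They use
discrete exterior calculus and flat connections to pass between a closed
bivector-valued one-form and a Moutard lift, which in our notation is
$\nu^{-1}(f,1)$. The form $\theta$ is a scalar relative of such a
connection. The point of (b) is that the closedness of $\theta$ already
follows from unrelated data at the single vertices, and such data are
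exactly what coplanarity provides.

\subsection{Geometric characterization of two-dimensional nets}
\label{Subsect: geom}

For a vertex $A$ of a two-dimensional Q-net, let $B_1,\ldots,B_4$ be its
neighbors in cyclic order, with indices modulo $4$. Let
$M_k\in(B_kB_{k+1})$ be the intersection points of diagonals of the four
faces at $A$.

\begin{thm}[Coplanarity criterion]\label{Thm: geom}
If $f:\bbZ^2\to\bbR^N$ is a discrete Koenigs net, then the points
$M_1,\ldots,M_4$ are coplanar at every vertex. Conversely, a Q-net with
this property is a discrete Koenigs net, provided that no vertex has
four coplanar neighbors.
\end{thm}
{\bf Proof.} Fix a vertex $A$. If the $B_k$ lie in a plane, then so do
the $M_k$. Otherwise the $B_k$ span a three-dimensional affine space
$E$, and every function on these four points extends uniquely to an
affine function $h$ on $E$. By (\ref{eq: basic}), $h$ vanishes at all
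$M_k$ if and only if
\[
h(B_{k+1})=q(\ora{B_kB_{k+1}})\,h(B_k),\qquad k=1,\ldots,4.
\]
In this case the values $h(B_k)$ are either all zero or all non-zero.
Thus {\em the height functions at $A$ are precisely the non-zero affine
functions on $E$ that vanish at $M_1,\ldots,M_4$}. Such a function
exists if and only if these points are coplanar. Both claims now follow
from Theorem \ref{Thm: alg}. $\Box$
\medskip

{\bf Remark 1.} For a Koenigs net, the height function found in the
step (a)$\Rightarrow$(b) is the ratio of an edge to its dual edge. So
the four ratios at $A$, interpolated affinely, give an equation of the
plane of the $M_k$.
\smallskip

{\bf Remark 2.} Measuring distances from a transversal is the classical
way to prove the theorem of Menelaus, and (\ref{eq: basic}) is all that
we retain of it. A global counterpart of the height functions occurs in
the work of Affolter and Fairley \cite[Lemma 4.3]{AF}. They characterize
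finite Koenigs nets that span a space of maximal dimension by two
hyperplanes, both of which contain all intersection points of diagonals.

\subsection{Vertices with coplanar neighbors}\label{Subsect: example}

This subsection only explains the proviso in Theorem \ref{Thm: geom}.
At a vertex with coplanar neighbors, the coplanarity of the $M_k$ says
nothing. If such vertices occur, the proof above shows that the
criterion remains valid when at these vertices one asks directly for a
height function, that is, for
\begin{equation}\label{eq: product}
\prod_{k=1}^4q(\ora{B_kB_{k+1}})=1.
\end{equation}
In \cite[Theorem 14]{BS2} it is assumed only that the {\em five} points
$A,B_1,\ldots,B_4$ are never coplanar. To see that this is not enough,
consider
\[
f(u)=\big(2u_1+p(u),\ 2u_2-p(u),\ u_1^2+u_2^2\big),\qquad
p(u)=\max\big(0,\min(u_1,u_2)\big).
\]
Write $f_{\pm i}=f(u\pm e_i)$ and $f_{12}=f(u+e_1+e_2)$. The first two
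coordinates of $f_1-f$ are $(2,0)$ or $(3,-1)$, and those of $f_2-f$ are
$(0,2)$ or $(1,1)$. So the horizontal projections of these two edges are
always linearly independent. All faces $(f,f_1,f_{12},f_2)$ are
parallelograms, except for $u=(n,n)$, $n\ge0$, where
\[
f_{12}-f=\tfrac32(f_1-f)+\tfrac12(f_2-f),\qquad
M=\tfrac12(f+f_{12})=\tfrac34f_1+\tfrac14f_2.
\]
Hence $f$ is a Q-net, with $q(\ora{f_1f_2})=-3$ in the exceptional faces
and $q=-1$ on all other diagonals.

At the origin the product in (\ref{eq: product}) equals $3$, so $f$ is
not a Koenigs net. At every other vertex it equals $1$; at $(n,n)$,
$n\ge1$, the factors $-3$ and $-1/3$ cancel. These vertices have height
functions, so their points $M_k$ are coplanar. The $M_k$ are coplanar at
the origin as well, because its neighbors are $(\pm2,0,1)$ and
$(0,\pm2,1)$.

Finally, the edges at every vertex span $\bbR^3$. For $u_1\ne u_2$, one
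of the two vectors $f_i-2f+f_{-i}$ equals $(0,0,2)$. For $u_1=u_2$, both
are equal to $(0,0,2)$ modulo $f_1-f_2=(2,-2,0)$. Thus no vertex is
coplanar with its four neighbors.

\section{Discrete isothermic nets}\label{Sect: iso}

\subsection{Cross-ratio of a circular quadrilateral}

A Q-net is {\em circular} if each face is inscribed in a circle.
Identifying the plane of such a face with $\bbC$, one defines its real
cross-ratio
\[
\cro(A,B,C,D)=\frac{(A-B)(C-D)}{(B-C)(D-A)}\,.
\]
It is inverted when the face is listed as $(B,C,D,A)$ or as
$(A,D,C,B)$. The following relation is implicit in the proof of
\cite[Theorem 29]{BS2}.

\begin{lem}[Cross-ratio and diagonals]\label{Lem: cr}
For a circular quadrilateral,
\begin{equation}\label{eq: cr}
\cro(A,B,C,D)=q(\ora{BD})\,\frac{|B-A|^2}{|D-A|^2}\,.
\end{equation}
\end{lem}
{\bf Proof.} Let $A=0$ and $C\in\bbR$. The cross-ratio $\kappa$
satisfies $\kappa\,(1/C-1/B)=1/C-1/D$. Taking imaginary parts gives
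$\kappa\,\im B/|B|^2=\im D/|D|^2$, and $\im D=q(\ora{BD})\,\im B$ by
(\ref{eq: basic}). $\Box$

\subsection{Cross-ratio characterization and metric}

An {\em edge labelling} is a function $\alpha$ on the undirected edges of
$\bbZ^m$, with values in $\bbR^*$, that agrees on opposite sides of each
unit square. Discrete isothermic nets were defined in \cite{BP} by
condition (\ref{eq: fact}) below, and in \cite{BS2} as circular Koenigs
nets. We recover the equivalence of the two definitions, together with
the discrete metric \cite[Theorems 27--29]{BS2}.

\begin{thm}[Circular Koenigs nets]\label{Thm: iso}
A circular net $f:\bbZ^m\to\bbR^N$ is a discrete Koenigs net if and only
if there is an edge labelling $\alpha$ such that every face satisfies
\begin{equation}\label{eq: fact}
\cro(A,B,C,D)=\frac{\alpha_{AB}}{\alpha_{AD}}\,.
\end{equation}
In this case one can take $\alpha_{AB}=|B-A|^2/(\nu_A\nu_B)$, with $\nu$
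as in (\ref{eq: omega}).
\end{thm}
{\bf Proof.} For an edge labelling, condition (\ref{eq: fact}) does not
depend on how the face is listed. If it holds, then by (\ref{eq: cr})
the formula $h_A(B)=|B-A|^2/\alpha_{AB}$ defines a height function at
every vertex, and $f$ is a Koenigs net by Theorem \ref{Thm: alg}.

Conversely, for a Koenigs net set $\alpha_{AB}=|B-A|^2/(\nu_A\nu_B)$.
Since $q(\ora{BD})=\nu_D/\nu_B$, eq.~(\ref{eq: cr}) turns into
(\ref{eq: fact}), for every listing of every face. Multiplying the
equations for $(A,B,C,D)$ and $(B,C,D,A)$, we get
$1=\alpha_{BC}/\alpha_{AD}$. So $\alpha$ is an edge labelling. $\Box$

\end{document}
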